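\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\eps}{\varepsilon}

\title{Exact Algorithms for Flows and Densest Subgraphs\\ in Biclique-Compressed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A biclique partition describes the arcs of a graph as a disjoint union of products $P_i\times Q_i$. Its size $\sigma$, the number of vertices plus $\sum_i(|P_i|+|Q_i|)$, can be far below the number of arcs. Flow problems with capacities on the vertices can be solved in $\sigma^{1+o(1)}$ time by replacing each biclique with a star. For capacities on the arcs, no small replacement network exists, even approximately. We show that maximum flow, minimum $s$--$t$ cut and minimum-cost flow with arc capacities can nevertheless be solved exactly in deterministic $\sigma^{1+o(1)}$ time. Here the data are polynomially bounded integers, the arcs of a biclique have a common capacity, and their costs are sums of a tail term and a head term. As a consequence, a densest subgraph of the intersection graph of $n$ objects can be found exactly in $n^{1+o(1)}$ time for intervals and axis-parallel boxes, in $O(n^{4/3+\delta})$ expected time for unit disks, and in $O(n^{3/2+\delta})$ expected time for arbitrary disks, for any $\delta>0$. Exact subquadratic algorithms for this problem were left open in [Har-Peled and Rahul; STACS, 2025].
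\end{abstract}

\section{Introduction}

Consider a directed graph with $m$ arcs, each having a capacity and a cost. The \emph{minimum-cost flow} problem asks for a cheapest flow that respects the capacities and has a prescribed net inflow at each vertex. For polynomially bounded integer data, it can be solved in $m^{1+o(1)}$ time~\cite{CKLPPS}, also deterministically~\cite{det}. A recent randomized algorithm of Wice~\cite{Wice} takes $m\log^{O(1)}m$ expected time.

These bounds are nearly optimal when the arcs are listed. Many graphs, however, have much shorter descriptions. The intersection graph of $n$ geometric objects may have $\Theta(n^2)$ edges, while range searching splits these edges into complete bipartite graphs, or \emph{bicliques}, whose total number of vertices $\sigma$ is subquadratic and often near-linear (see~\cite{AAEKS,CY}). Feder and Motwani~\cite{FM} used such partitions to gain logarithmic factors for matching and connectivity problems in dense graphs. The basic operation is to replace a biclique $P\times Q$ by a star, that is, by a new vertex with arcs from $P$ and arcs to $Q$. This is valid when the individual arcs have unlimited capacity, and then it leads to $\sigma^{1+o(1)}$ time. Cabello et al.~\cite{CCCK} solve geometric matching problems with supplies and demands in this way. Minimum \emph{vertex} cuts in intersection graphs were studied by Cabello and Mulzer~\cite{CM}.

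A star forgets that each arc can carry only a bounded amount. It therefore does not apply to minimum \emph{edge} cuts, or to $b$-matchings that use each pair at most once. Nor does it apply to the \emph{densest subgraph} problem, which asks for a nonempty vertex set $S$ maximizing $|E(S)|/|S|$ and is solved through edge cuts~\cite{Goldberg}. Har-Peled and Rahul~\cite{HR} gave a near-linear time $(1+\eps)$-approximation for densest subgraph in disk graphs. They left open whether the exact problem on geometric intersection graphs can be solved in subquadratic time. To our knowledge, the fastest exact method so far lists all the edges, even for interval graphs and unit disk graphs.

\subsection{Our Results and Techniques}

Our main result is a deterministic $\sigma^{1+o(1)}$ time algorithm for minimum-cost flow in a network given by bicliques, with the capacity of every single arc enforced (Theorem~\ref{thm:main}). The running time is thus almost linear in the length of the compressed input. The algorithm returns an integer optimal flow in a compressed form of size $O(\sigma)$, although this flow may use $\Omega(\sigma^2)$ arcs. We improve on the algorithms for explicit graphs by a polynomial factor whenever $\sigma\le m^{1-\Omega(1)}$.

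It follows that densest subgraphs and minimum $s$--$t$ edge cuts can be computed exactly in $n^{1+o(1)}$ time for boxes in any fixed dimension, and in subquadratic time for disks. This settles the question above. We also obtain almost-linear time algorithms for rectilinear $b$-matching and for flows in complements of sparse graphs (Section~\ref{sec:app}).

No better gadget than the star can give these results. Suppose that an ordinary network simulates a biclique $P\times Q$ of unit-capacity arcs up to a factor $\gamma$: it can send $|P||Q|$ units from $P$ to $Q$, but at most $\gamma$ units from any one vertex of $P$ to any one vertex of $Q$. Then every path from $P$ to $Q$ contains an arc of capacity at most $\gamma$. These arcs separate $P$ from $Q$, so there are at least $|P||Q|/\gamma$ of them.

We get around this obstacle by leaving the class of ordinary networks. In Section~\ref{sec:approx}, we simulate a biclique up to a factor $O(\log\sigma)$ by logarithmically many hubs. In a hub, the capacity of an entering arc \emph{grows with the total flow through the hub}. Thus a large flow may pass only if it is spread over many tails. In Section~\ref{sec:coupled}, we show that flows with such coupled capacities can be found in almost-linear time, if a constant-factor violation is allowed. For this we adapt the $\ell_1$ interior point method of Chen et al.~\cite{CKLPPS} to a penalty function that is not separable over the arcs, and we use the min-ratio cycle data structure of~\cite{CKLMP} as a black box.

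An approximation algorithm for directed flows becomes exact when it is repeated on the residual network (Section~\ref{sec:exact}). The difficulty is that the residual network might not remain compressible. We avoid it by storing only the row and column sums of the flow in each biclique. Before every repetition, we rebuild from these sums a flow that consists of linearly many constant runs (Section~\ref{sec:ds}).

\section{Preliminaries}

A \emph{block} on a vertex set $V$ is a tuple $(P,Q,w,a,b)$, where $P,Q\subseteq V$ are nonempty, $w$ is a positive integer, $a:P\to\mathbb Z$ and $b:Q\to\mathbb Z$. It stands for the arcs $(u,v)\in P\times Q$, where $(u,v)$ has capacity $w$ and cost $a(u)+b(v)$. A \emph{block network} consists of $V$ and a list of blocks. Loops are allowed, and overlapping blocks give parallel arcs. An ordinary arc is a block with $|P|=|Q|=1$. The \emph{size} of the network is $|V|+\sum(|P|+|Q|)$.

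We let $\sigma$ denote an upper bound on the size, so there are at most $\sigma^2$ arcs. All input numbers are integers of absolute value $\sigma^{O(1)}$. The notation $\widetilde O$ hides powers of $\log\sigma$. Flows and circulations in a block network are always nonnegative and within the capacities.

The \emph{margins} of a flow $f$ in a block are its row sums $r(u)=\sum_{v\in Q}f(u,v)$ and its column sums $d(v)=\sum_{u\in P}f(u,v)$. The margins of all blocks form a vector with at most $\sigma$ entries. They determine the cost of $f$ and the net inflow at every vertex. Since capacitated transportation polytopes with integer data have integer vertices, we have the following.

\begin{observation}\label{obs:int}
If a flow has integer margins, then some integer flow has the same margins.
\end{observation}

Suppose that $Q$ is ordered. A \emph{run} of a function on $P\times Q$ is a triple $(u,I,z)$, where $u\in P$, $I$ is an interval of $Q$, and the function equals $z$ on $\{u\}\times I$. The function is \emph{given by $t$ runs} if the corresponding $t$ sets $\{u\}\times I$ partition $P\times Q$. The next lemma is proved in Section~\ref{sec:ds}.

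\begin{lemma}\label{lem:runs}
Given the integer margins of a flow in a block, we can compute in $\widetilde O(|P|+|Q|)$ time an order of $Q$ and an integer flow in the block that has these margins and is given by at most $5|P|+|Q|$ runs.
\end{lemma}

Runs are turned back into bicliques by the usual dyadic decomposition.

\begin{lemma}\label{lem:blocks}
Let $z$ be a nonnegative integer function on $P\times Q$ given by $t$ runs, and let $i\ge0$. The pairs for which bit $i$ of $z$ equals $1$ can be partitioned into products $P'\times Q'$ with $\sum(|P'|+|Q'|)=\widetilde O(t+|Q|)$, in $\widetilde O(t+|Q|)$ time.
\end{lemma}

\begin{proof}
Build a balanced binary tree on $Q$. Split the interval of each run whose value has bit $i$ set into $O(1+\log|Q|)$ intervals of tree nodes. For each node interval $Q'$ that occurs, let $P'$ be the set of rows in which it occurs. The sets $P'$ have total size $\widetilde O(t)$, and the node intervals have total length $\widetilde O(|Q|)$.
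\end{proof}

We need two known results about ordinary graphs. The first is \emph{flow rounding}~\cite{KP}. Given a fractional circulation on $m$ arcs, one can round each value up or down to an integer, deterministically in $O(m\log m)$ time, so that the result is a circulation of no larger cost.

The second is the min-ratio cycle solver of Chen, Kyng, Liu, Meierhans and Probst Gutenberg. A \emph{signed circulation} is a real vector $\Delta$ on the arcs that satisfies flow conservation. For positive lengths $\ell$, put $\|\Delta\|_\ell=\sum_e\ell_e|\Delta_e|$. We fix the quality parameter of the solver at $1/5$.

\begin{theorem}[{\cite[Section 3]{CKLMP}}]\label{thm:solver}
There are a number $\kappa=m^{-o(1)}$, with $\kappa\le1$, and a deterministic data structure with the following behavior. It receives a graph with $O(m)$ vertices and arcs, lengths $\ell$, gradients $g$, a flow $f$, and parameters $\Gamma$ and $\eps$. All numbers are polynomially bounded, and the lengths, $\Gamma$ and $\eps$ are at least $m^{-O(1)}$. It maintains $f$ implicitly under two operations.
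\begin{itemize}
\item \textsc{Update} changes the length and the gradient of an arc.
\item \textsc{ApplyCycle} either certifies that no nonzero signed circulation satisfies $g^\top\Delta\le-\frac15\|\Delta\|_\ell$, or adds to $f$ a signed circulation $\Delta$ with
\[
g^\top\Delta=-\Gamma\le-\tfrac{\kappa}{5}\|\Delta\|_\ell
\]
and reports some arcs together with their current flow values.
\end{itemize}
If the length of an arc $e$ is changed only just after $e$ is reported, then after every operation $f_e$ is within $\eps/\ell_e$ of its last reported (or initial) value. The first $t$ calls to \textsc{ApplyCycle} make at most $m^{o(1)}t\Gamma/(\kappa\eps)$ reports. The total time, including a final output of $f$, is $m^{o(1)}$ times the sum of $m$, the number of operations and the number of reports.
\end{theorem}

\section{An Exact Algorithm}\label{sec:exact}

This section derives our main theorem from an approximation algorithm.

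\begin{theorem}\label{thm:main}
Given a block network of size $\sigma$ and prescribed integer net inflows, one can deterministically compute in $\sigma^{1+o(1)}$ time an integer minimum-cost flow, given by $O(\sigma)$ runs, or decide that no flow exists. A maximum $s$--$t$ flow and a minimum $s$--$t$ cut can be computed within the same bound.
\end{theorem}

The standard reductions to minimum-cost circulation add only $O(|V|)$ ordinary arcs with polynomially bounded data. For prescribed inflows, these are arcs from a new source, arcs to a new sink, and a return arc of large negative cost. For maximum flow, all costs are set to zero and a return arc of cost $-1$ is added. So it is enough to find a minimum-cost circulation. Let $\OPT$ be its cost, which is an integer. Put
\[
L=1+\lfloor\log_2|V|\rfloor,\qquad \alpha=153L .
\]
We use the following result, which is proved in Section~\ref{sec:approx}.

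\begin{theorem}\label{thm:approx}
Let a block network on $V$ have size at most $\sigma$ and all capacities at least $\alpha$, and let $1\le F\le\sigma^{O(1)}$. In deterministic $\sigma^{1+o(1)}$ time, one can either compute integer margins of a circulation of cost at most $-F/(4\alpha)$, or conclude that every circulation has cost greater than $-F$.
\end{theorem}

Let $C\ge1$ bound the absolute costs of the arcs, and let $W$ bound their capacities. Let $\eta$ be the least power of two that is at least $4\alpha\sigma^3C$, and let $N=2\eta$. We multiply all capacities by $N$. For a circulation $f$ in the scaled network, put $\gap(f)=\mathrm{cost}(f)-N\cdot\OPT\ge0$.

Suppose that $f$ is an integer circulation given by $O(\sigma)$ runs. In a block, the forward residual capacities $Nw-f$ and the backward residual capacities $f$ are both given by runs on the same intervals. Apply Lemma~\ref{lem:blocks} to every bit $i$ of these two functions, and give the resulting products capacity $2^i$. The forward products keep their costs. The backward products are reversed and their costs are negated. This expresses the residual network of $f$ as a block network on $V$ of size $\widetilde O(\sigma)$. Let $\mathcal R(f)$ be obtained from it by deleting the blocks of capacity less than $\alpha$.

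\begin{lemma}\label{lem:loss}
The network $\mathcal R(f)$ has a circulation of cost at most $-\gap(f)+\eta$.
\end{lemma}

\begin{proof}
Before the deletion there is a residual circulation of cost $-\gap(f)$. Decompose it into simple cycles. Each of the at most $2\sigma^2$ residual capacities loses a sum of distinct powers of two below $\alpha$, and so loses less than $2\alpha$. Hence the cycles through deleted arcs carry at most $4\alpha\sigma^2$ units in total. Each costs at least $-\sigma C$ per unit. Dropping them raises the cost by at most $\eta$.
\end{proof}

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{The} \emph{refine} \textbf{procedure}

Start with zero margins. Let $F$ be the least power of two that is at least $N\sigma^2WC$. Repeat:
\begin{enumerate}
\item Build a circulation $f$ from the current margins by Lemma~\ref{lem:runs}, and construct $\mathcal R(f)$.
\item Apply Theorem~\ref{thm:approx} to $\mathcal R(f)$ and $F$.
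\item If it returns margins, add those of the forward blocks to the current margins, and subtract those of the backward blocks (with rows and columns exchanged). Otherwise, stop if $F=\eta$, and halve $F$ if $F>\eta$.
\end{enumerate}}}
\medskip

\begin{lemma}\label{lem:refine}
The procedure stops after $O(\log^2\sigma)$ iterations, with integer margins of a circulation whose gap is less than $N$.
\end{lemma}

\begin{proof}
The margins computed in step 3 are those of $f$ augmented by a residual circulation. So the current margins always belong to a circulation. If no margins are returned, Lemma~\ref{lem:loss} gives $\gap(f)<F+\eta$. For $F=\eta$ this is the claimed bound. For $F>\eta$ it gives $\gap(f)<3(F/2)$. Thus, whenever a value $F$ is first used, the gap is at most $3F$; this also holds initially. Each successful iteration lowers the gap by at least $F/(4\alpha)$. Hence each of the $O(\log\sigma)$ values of $F$ is used at most $12\alpha+1$ times.
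\end{proof}

It remains to undo the scaling. We round one bit at a time, as in~\cite{Cohen}, but without listing the arcs that need rounding.

\begin{lemma}\label{lem:halve}
Suppose that all capacities are even. Given integer margins of a circulation of cost $\gamma$, we can compute in $\widetilde O(\sigma)$ time integer margins of a circulation of cost at most $\gamma/2$ in the network with halved capacities.
\end{lemma}

\begin{proof}
Build an integer circulation by Lemma~\ref{lem:runs}. By Lemma~\ref{lem:blocks}, the arcs of odd flow are partitioned into products $P'\times Q'$ of total size $\widetilde O(\sigma)$, each inside one block. Since the capacities are even, any odd value may be changed by $+1$ or by $-1$.

In each product, pair up the rows and pair up the columns, leaving out at most one of each. To each resulting $2\times2$ submatrix, add $\left(\begin{smallmatrix}+1&-1\\-1&+1\end{smallmatrix}\right)$. This makes its entries even and changes no margin, so it needs no computation. At most $|P'|+|Q'|$ odd arcs remain in the product, and we list them.

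By flow conservation, every vertex has even degree in the listed arcs, where loops count twice. Ignoring directions, split these arcs into cycles. Push one unit around each cycle in a direction that does not increase the cost, and update the margins. Now all flow values are even, and we divide them by two.
\end{proof}

Apply Lemma~\ref{lem:halve} $\log_2N$ times to the output of \emph{refine}, and then apply Lemma~\ref{lem:runs}. The result is an integer circulation in the original network. Its cost is an integer less than $\OPT+1$, so it is optimal. The total time is $\sigma^{1+o(1)}$.

To get a minimum cut from a maximum flow, construct all residual blocks as above, without the return arc and without deleting anything. Replace each block by a star, which preserves reachability, and take the vertices of $V$ reachable from $s$. This finishes the proof of Theorem~\ref{thm:main}.

\section{An $O(\log\sigma)$-approximation}\label{sec:approx}

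We now prove Theorem~\ref{thm:approx} by a reduction to a sparse problem.

A \emph{coupled network} is an ordinary directed graph in which every arc $e$ has a cost $c_e$, a base capacity $w_e\ge1$, a coefficient $\theta_e\in[0,1]$, and a \emph{partner} arc $e'$. We require that $(e')'=e$ and $\theta_e\theta_{e'}=0$. An arc may be its own partner. The capacity of $e$ under a flow $f$ is
\[
S_e(f)=w_e+\theta_ef_{e'} .
\]
A circulation $f$ is \emph{$\beta$-feasible} if $0\le f_e\le\beta S_e(f)$ for all $e$. The next theorem is proved in Section~\ref{sec:coupled}.

\begin{theorem}\label{thm:coupled}
Let a coupled network have at most $m$ vertices and at most $m$ arcs, let $F\ge1$, and let all numbers have $O(\log m)$ bits. In deterministic $m^{1+o(1)}$ time, one can either find an $8$-feasible circulation of cost at most $-F/4$, or conclude that every $1$-feasible circulation has cost greater than $-F$.
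\end{theorem}

Given the block network, we construct a coupled network $H$ whose vertices include $V$. For every block $(P,Q,w,a,b)$ and every power of two $x$ with $1\le x\le|P|$, we create a \emph{hub}. It consists of the following arcs.
\begin{itemize}
\item A directed path of $|P|$ arcs on new vertices. These arcs have cost $0$, base capacity $2wx|Q|$ and coefficient $0$.
\item For every $u\in P$, an \emph{entry arc} from $u$ to the start of the path, with cost $a(u)$, base capacity $w$ and coefficient $1/x$.
\item For every $v\in Q$, an \emph{exit arc} from the end of the path to $v$, with cost $b(v)$, base capacity $2wx$ and coefficient $0$.
\end{itemize}
The entry arcs are paired with the path arcs as partners, and each exit arc is its own partner. In a circulation, all arcs of the path carry the same amount $T$, the \emph{throughput} of the hub. So each entry arc has capacity $w+T/x$. Every block has at most $L$ hubs, and $H$ has $O(\sigma\log\sigma)$ vertices and arcs.

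\begin{lemma}\label{lem:to}
For every circulation $f$ in the block network, $H$ has a $1$-feasible circulation of the same cost.
\end{lemma}

\begin{proof}
Consider a block. Assign the column $v\in Q$ to the hub $x=1$ if $d(v)<2w$, and otherwise to the hub with $wx\le d(v)<2wx$. This hub exists because $d(v)\le w|P|$. In both cases,
\[
f(u,v)\le d(v)/x\qquad\text{for every }u\in P.
\]
Indeed, this is trivial for $x=1$, and otherwise it follows from $f(u,v)\le w$.

Route each amount $f(u,v)$ from $u$ to $v$ through the hub of $v$. This preserves the cost and flow conservation. The exit arcs of the hub $x$ carry less than $2wx$, so its path arcs are also within capacity. Summing the displayed inequality over the columns assigned to the hub shows that each entry arc carries at most $T/x$.
\end{proof}

\begin{lemma}\label{lem:from}
Suppose that all blocks have capacity at least $\alpha$. From an $8$-feasible circulation $f$ in $H$, we can compute in $\widetilde O(\sigma)$ time integer margins of a circulation in the block network of cost at most $c^\top f/\alpha$.
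\end{lemma}

\begin{proof}
Apply flow rounding to $f/\alpha$. Consider the hub $x$ of a block. Let $r_u$, $d_v$ and $T$ be the rounded values on its entry arcs, its exit arcs and its path. The throughput of $f/\alpha$ is at most $T+1$. Using $w/\alpha\ge1$, we get
\[
r_u\le\frac{8w}{\alpha}+\frac{8(T+1)}{x}+1\le\frac{8T}{x}+\frac{17w}{\alpha},
\qquad
d_v\le\frac{16wx}{\alpha}+1\le\frac{17wx}{\alpha}.
\]
If $T>0$, place the amount $r_ud_v/T$ on the arc $(u,v)$ of the block. These amounts have row sums $r_u$ and column sums $d_v$. Since $d_v\le T$,
\[
\frac{r_ud_v}{T}\le\frac{8d_v}{x}+\frac{17w}{\alpha}\le\frac{153w}{\alpha}=\frac wL .
\]
The sum over the at most $L$ hubs of the block is therefore within capacity. Over all blocks we obtain a circulation with the same cost as the rounded one. Its margins are sums of the integers $r_u$ and $d_v$, and only these sums are computed.
\end{proof}

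Apply Theorem~\ref{thm:coupled} to $H$ and $F$. If it finds a circulation, Lemma~\ref{lem:from} gives the first outcome of Theorem~\ref{thm:approx}. Otherwise, Lemma~\ref{lem:to} gives the second.

\section{An Algorithm for Coupled Networks}\label{sec:coupled}

This section proves Theorem~\ref{thm:coupled}. Let $M=m^{O(1)}$ be at least $10^4$, $m$, $F$, and all the numbers $w_e$ and $|c_e|$. Put
\[
q=\lceil10\log_2M\rceil,\qquad\rho=M^{-5},\qquad R=200M,\qquad K=20mq .
\]
Then $2^q\ge M^{10}$ and $K\le M^2$.

Arcs that lie on no directed cycle carry no flow. We delete them, and a surviving partner of a deleted arc becomes its own partner, with coefficient $0$. In each strongly connected component, choose a root, an out-tree and an in-tree. For each arc, take the closed walk that goes from the root to its tail in the out-tree, follows the arc, and returns in the in-tree. The sum of these walks has values between $1$ and $3m$, and subtree sums compute it in linear time. Let $f^0$ be this sum multiplied by $2\rho$. Then $2\rho\le f^0_e\le1$, so $f^0$ is $1$-feasible. Moreover, $|c^\top f^0|\le6m^2M\rho\le F/100$.

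\subsection{The Potential Function}

For a positive vector $f$, define
\[
\phi_e=\frac{\rho}{f_e},\qquad
\psi_e=S_e\left(\frac{f_e}{4S_e}\right)^{q},\qquad
\Phi(f)=\frac KF\,c^\top f+\sum_e\left(\ln\frac R{f_e}+\phi_e+\psi_e\right),
\]
where $S_e=S_e(f)$. The term $\psi_e$ penalizes a violation of the capacity of $e$. It depends on both $e$ and its partner.

\begin{lemma}\label{lem:bounds}
Let $f$ be a circulation.
\begin{enumerate}
\item[(i)] If $f$ is $1$-feasible and $f_e\ge\rho$ for all $e$, then $\psi_e\le2^{-q}$ for all $e$, and $\Phi(f)\le\frac KFc^\top f+\frac K{20}$.
\item[(ii)] If $0<f_e\le R$ for all $e$ and $\Phi(f)\le K$, then $f$ is $8$-feasible, and $M^{-11}\le f_e\le72M$ and $\psi_e\le M^6$ for all $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\theta_e>0$, then $\theta_{e'}=0$ and so $f_{e'}\le M$. Hence $S_e\le2M$ and $\psi_e\le2M\cdot4^{-q}\le2^{-q}$. Each arc contributes at most $\ln(R/\rho)+2\le q$ to the sum in $\Phi$, and $mq=K/20$.

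(ii) All terms of the sum in $\Phi$ are nonnegative. Their total is at most $K+KmMR\le M^6$. Thus $\phi_e,\psi_e\le M^6$, which gives $f_e\ge M^{-11}$. Since $S_e\ge1$, it also gives $(f_e/(4S_e))^q\le M^6\le2^q$, that is, $f_e\le8S_e$. So $f_e\le8M$ if $\theta_e=0$, and $f_e\le8(M+8M)$ otherwise.
\end{proof}

In particular, $\Phi(f^0)\le0.06K$. The gradient $g(f)$ of $\Phi$, and the lengths $\ell(f)$ that we use with it, are
\begin{align*}
g_e(f)&=\frac KFc_e-\frac1{f_e}-\frac{\phi_e}{f_e}+q\frac{\psi_e}{f_e}-(q-1)\frac{\theta_{e'}\psi_{e'}}{S_{e'}},\\
\ell_e(f)&=\frac1{f_e}+\frac{\phi_e}{f_e}+\frac{\psi_e}{f_e}+\frac{\theta_{e'}\psi_{e'}}{S_{e'}} .
\end{align*}
The next lemma is the central step. It provides a steep direction of descent until the cost is low enough.

\begin{lemma}\label{lem:witness}
Suppose that some $1$-feasible circulation has cost at most $-F$. Let $f$ be a circulation with $c^\top f>-F/4$ and $0<f_e\le R$ for all $e$. Then some nonzero signed circulation $\Delta$ satisfies $g(f)^\top\Delta\le-\frac12\|\Delta\|_{\ell(f)}$.
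\end{lemma}

\begin{proof}
Let $f^*$ be the average of $f^0$ and a $1$-feasible circulation of cost at most $-F$. It is $1$-feasible, and its entries are at least $\rho$. A star will mark values at $f^*$, and unmarked values are taken at $f$. By Lemma~\ref{lem:bounds}(i), we have $2^q\psi_e^*\le1$ and $\Phi(f^*)\le-0.44K$. On the other hand, $\Phi(f)\ge-K/4+\sum_e(\phi_e+\psi_e)$.

Let $\Delta=f^*-f$, and let $D=\Phi(f^*)-\Phi(f)-g^\top\Delta$ be the error of the tangent approximation. Then
\begin{equation}\label{eq:gain}
-g^\top\Delta\ \ge\ D+0.19K+\sum_e(\phi_e+\psi_e).
\end{equation}
Put $X_e=f_e^*/f_e$ and $Y_e=S_e^*/S_e$. Since $\theta_e|\Delta_{e'}|/S_e=|Y_e-1|$, we have
\begin{equation}\label{eq:length}
\|\Delta\|_\ell=\sum_e\Bigl((1+\phi_e+\psi_e)\,|X_e-1|+\psi_e\,|Y_e-1|\Bigr).
\end{equation}

Fix an arc and drop its subscript. Its three terms in $\Phi$ contribute the following amounts to $D$:
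\[
D_1=X-1-\ln X,\qquad D_2=\phi\,(X+1/X-2),\qquad D_3=\psi^*-q\psi X+(q-1)\psi Y,
\]
where $\psi^*=\psi X^qY^{1-q}$. The linear term of $\Phi$ contributes nothing. Clearly $D_1,D_2\ge0$. From $\ln X\le X/2$ we get $|X-1|\le2D_1+2$. Considering $X\ge1$ and $X<1$ separately, we get $\phi|X-1|\le D_2+\phi$.

For the third term, the inequality of arithmetic and geometric means gives
\[
Z^qY^{1-q}+(q-1)Y\ge qZ\qquad\text{for all }Z>0.
\]
Taking $Z=X$ shows that $D_3\ge0$. Taking $Z=2X$ and multiplying by $\psi$ shows that
\[
q\psi X\le2^q\psi^*+(q-1)\psi Y-q\psi X\le1+D_3 .
\]
Consequently $(q-1)\psi Y\le D_3+q\psi X\le1+2D_3$. As $q\ge4$, these two bounds give $\psi(X+Y)\le1+D_3$. Therefore
\[
\psi\,(|X-1|+|Y-1|)\le2\psi+1+D_3 .
\]
Substituting the three estimates into \eqref{eq:length} yields
\[
\|\Delta\|_\ell\le2D+3m+2\sum_e(\phi_e+\psi_e).
\]
Since $3m\le0.38K$, this is at most twice the right side of \eqref{eq:gain}. That right side is positive, so $\Delta\ne0$.
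\end{proof}

Let $\kappa$ be as in Theorem~\ref{thm:solver}, and put
\[
\eps=\frac{\kappa}{500q^2},\qquad\Gamma=\frac{\kappa\eps}{5}.
\]

\begin{lemma}\label{lem:stable}
Let $f$ and $\bar f$ be positive vectors with $|f_e-\bar f_e|\le2\eps\bar f_e$ for all $e$. Then both $|g_e(f)-g_e(\bar f)|$ and $|\ell_e(f)-\ell_e(\bar f)|$ are at most $\frac{\kappa}{100}\ell_e(\bar f)$, for all $e$.
\end{lemma}

\begin{proof}
We also have $|S_e(f)-S_e(\bar f)|\le2\eps S_e(\bar f)$. Each of the four terms of $\ell_e$ is a nonnegative constant times a product of powers of flow values and capacities. The absolute values of the exponents sum to at most $2q$. So each term changes by a factor between $(1-2\eps)^{2q}\ge1-5q\eps$ and $(1-2\eps)^{-2q}\le1+5q\eps$. Apart from a constant, $g_e$ is a combination of the same four terms with coefficients of absolute value at most $q$. The claim follows from $5q^2\eps=\kappa/100$.
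\end{proof}

\subsection{Decreasing the Potential}

The solver of Theorem~\ref{thm:solver} holds the current circulation $f$, and we store an explicit approximation $\bar f$ of it. Initially $f=\bar f=f^0$.

In the graph given to the solver, each arc $e$ is subdivided into two arcs, which always carry the same flow. The \emph{working arc} has gradient $g_e(\bar f)$ and length $\ell_e(\bar f)$. The \emph{sensor arc} has gradient $0$ and length $1/\bar f_e$. When the sensor arc of $e$ is reported, we set $\bar f_e$ to the reported value. We then update this sensor arc and the working arcs of $e$ and $e'$; no other arc depends on $\bar f_e$. Reports of working arcs are ignored. Since $1/\bar f_e\le\ell_e(\bar f)$, the norm used by the solver lies between $\|\cdot\|_{\ell(\bar f)}$ and $2\|\cdot\|_{\ell(\bar f)}$.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{The} \emph{descend} \textbf{procedure}
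\begin{enumerate}
\item Call \textsc{ApplyCycle} and process its reports. Repeat this until the solver gives a certificate or $\lceil K/\Gamma\rceil$ signed circulations have been added.
\item Read $f$. Return it if $c^\top f\le-F/4$. Otherwise, declare that every $1$-feasible circulation has cost greater than $-F$.
\end{enumerate}}}
\medskip

\begin{lemma}\label{lem:step}
After $t$ signed circulations have been added and their reports processed, we have $\Phi(f)\le\Phi(f^0)-t\Gamma/2$. Moreover, $0<f_e\le R$ and $|f_e-\bar f_e|\le\eps\bar f_e$ for all $e$.
\end{lemma}

\begin{proof}
We use induction, the case $t=0$ being clear. By the hypothesis, Lemma~\ref{lem:bounds}(ii) applies to $f$. Together with Lemma~\ref{lem:stable}, it shows that the lengths and gradients given to the solver are in the required polynomial range.

Let $\Delta$ be the next signed circulation. Then $g(\bar f)^\top\Delta=-\Gamma$ and $\|\Delta\|_{\ell(\bar f)}\le5\Gamma/\kappa=\eps$. In particular, $|\Delta_e|\le\eps\bar f_e$. So every point of the segment from $f$ to $f+\Delta$ is positive and satisfies the hypothesis of Lemma~\ref{lem:stable}. Integrating the gradient along this segment gives
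\[
\Phi(f+\Delta)-\Phi(f)\le-\Gamma+\frac{\kappa}{100}\|\Delta\|_{\ell(\bar f)}\le-\Gamma+\frac{\Gamma}{20}\le-\frac\Gamma2 .
\]
Also, $f_e+\Delta_e\le2f_e\le144M\le R$. Finally, the length of a sensor arc changes only just after that arc is reported. Hence Theorem~\ref{thm:solver} gives $|f_e-\bar f_e|\le\eps\bar f_e$ again once the reports are processed.
\end{proof}

By Lemmas~\ref{lem:step} and~\ref{lem:bounds}(ii), a returned circulation is $8$-feasible. Now suppose that the procedure ends with $c^\top f>-F/4$. It cannot have added $\lceil K/\Gamma\rceil$ signed circulations, because then
\[
\frac KFc^\top f\le\Phi(f)\le0.06K-\frac K2<-\frac K4 .
\]
So the solver gave a certificate. If some $1$-feasible circulation had cost at most $-F$, Lemmas~\ref{lem:witness} and~\ref{lem:stable} would give a nonzero signed circulation $\Delta$ with
\[
g(\bar f)^\top\Delta\le\Bigl(-\frac{0.99}{2}+0.01\Bigr)\|\Delta\|_{\ell(\bar f)}\le-0.24\cdot2\|\Delta\|_{\ell(\bar f)} .
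\]
This contradicts the certificate. Hence the declaration in step 2 is correct.

The number of calls to \textsc{ApplyCycle} is $O(K/\Gamma)=O(mq^3/\kappa^2)=m^{1+o(1)}$. Since $\Gamma/(\kappa\eps)=1/5$, there are $m^{1+o(1)}$ reports, and each causes at most three updates. The total time is therefore $m^{1+o(1)}$.

Exact evaluation of lengths and gradients is not needed. The decrease by $\Gamma/2$ and the contradiction with the threshold $1/5$ both survive an additional error of $\kappa/1000$ times the length in each of these quantities. So inverse-polynomial precision suffices. This finishes the proof of Theorem~\ref{thm:coupled}.

\section{Applications to Implicit Graphs}\label{sec:app}

For a simple undirected graph $G=(V,E)$, a \emph{biclique partition} is a list of disjoint products $P_i\times Q_i$ whose union consists of all ordered pairs of adjacent vertices, and possibly some pairs $(v,v)$. Its size is $|V|+\sum_i(|P_i|+|Q_i|)$.

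\begin{theorem}\label{thm:densest}
Given a biclique partition of $G$ of size $\sigma$, a densest subgraph and a minimum $s$--$t$ edge cut of $G$ can be computed exactly in deterministic $\sigma^{1+o(1)}$ time. In particular, for the intersection graph of $n$ objects and any fixed $\delta>0$, both problems can be solved in
\begin{enumerate}
\item[(i)] $n^{1+o(1)}$ time for intervals, and for axis-parallel boxes in any fixed dimension;
\item[(ii)] $O(n^{4/3+\delta})$ expected time for unit disks in the plane;
\item[(iii)] $O(n^{3/2+\delta})$ expected time for arbitrary disks in the plane.
\end{enumerate}
\end{theorem}

\begin{proof}
For the edge cut, give every product capacity $1$ and apply Theorem~\ref{thm:main}. Loops cross no cut.

For the densest subgraph we use Goldberg's reduction~\cite{Goldberg}. Let $n=|V|$ and assume that $E\ne\emptyset$. The degrees, not counting loops, can be computed from the partition in $O(\sigma)$ time. Given an integer $p$ with $0\le p\le n^3$, give every product capacity $n^2$. Add a source with an arc of capacity $n^2\deg(v)$ to each vertex $v$, and a sink with an arc of capacity $2p$ from each vertex. Arcs of capacity zero are omitted. This is a block network of size $O(\sigma)$.

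The number of edges leaving a set $S\subseteq V$ is $\sum_{v\in S}\deg(v)-2|E(S)|$. So the cut whose source side meets $V$ in $S$ has capacity
\[
2n^2|E|+2\bigl(p|S|-n^2|E(S)|\bigr).
\]
Thus a minimum cut tells us whether some set has density greater than $p/n^2$, and provides such a set if there is one. Find the largest such $p$ by binary search. The density of the set obtained differs from the optimum by less than $1/n^2$. Distinct fractions with denominators at most $n$ differ by at least $1/n^2$, so the set is optimal.

It remains to construct the partitions. View a box in $\mathbb R^k$ as a point in $\mathbb R^{2k}$. The boxes meeting a given box then form an orthogonal range. A range tree~\cite{book} splits each range into $O(\log^{2k}n)$ disjoint canonical sets, and all canonical sets have total size $O(n\log^{2k}n)$. Pairing each canonical set with the queries that use it gives a biclique partition, of size $\widetilde O(n)$ and in $\widetilde O(n)$ time.

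For disks, intersection is expressed by a single polynomial inequality. In this case, \cite[Corollary A.6]{AAEKS} gives a biclique partition of size $O(n^{4/3+\delta})$ for unit disks and $O(n^{3/2+\delta})$ for arbitrary disks, computable within the same expected time bounds, for every $\delta>0$.
\end{proof}

The next application uses the costs.

\begin{theorem}
Let $A$ and $B$ be point sets of total size $n$ in a fixed dimension $k$, with polynomially bounded integer coordinates. Let every point have integer lower and upper bounds on its degree. In $n^{1+o(1)}$ time, one can find a subset of $A\times B$ of minimum total $L_1$-length that obeys the bounds, or decide that none exists. The subset is given by $\widetilde O(n)$ runs.
\end{theorem}

\begin{proof}
Classify the pairs $(u,v)\in A\times B$ by the vector $\tau\in\{\pm1\}^k$ with $\tau_i=1$ exactly when $u_i\ge v_i$. A range tree partitions each class into products of total size $\widetilde O(n)$. Within a class, $\|u-v\|_1=\tau^\top u-\tau^\top v$. So each product is a block of capacity $1$. Enforce the degree bounds on ordinary arcs from a source to $A$ and from $B$ to a sink, and add a return arc of capacity $n^2$. Lower bounds on arcs turn into prescribed net inflows in the usual way. Now apply Theorem~\ref{thm:main}.
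\end{proof}

Finally, suppose that the out-neighborhoods of an $n$-vertex directed graph are given as unions of $t$ intervals in total, in some order of the vertices. By Lemma~\ref{lem:blocks} and Theorem~\ref{thm:main}, maximum flows and minimum cuts with unit capacities can be computed in $(n+t)^{1+o(1)}$ time. For example, the complement of a graph with $z$ arcs has $t=O(n+z)$.

\section{A Data Structure for Rebuilding Flows}\label{sec:ds}

It remains to prove Lemma~\ref{lem:runs}. We use the greedy rule of Gale and Ryser~\cite{Gale,Ryser}, adapted to entries between $0$ and $w$. Order the columns so that their sums $d_v=d(v)$ are nonincreasing. We fill one row at a time and subtract it from $d$. The order will remain valid throughout.

Let $r$ be the sum of the next row. If $r=0$, the row is a single run of zeros. Otherwise, for an integer $\lambda\ge0$, let
\[
h(\lambda)=\sum_{v\in Q}\min\{w,\max\{0,d_v-\lambda\}\}.
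\]
This function is nonincreasing and eventually zero. Also $h(0)\ge r$, because the remaining margins belong to a flow. Choose $\lambda$ with $h(\lambda)\ge r>h(\lambda+1)$. The columns with $\lambda<d_v\le\lambda+w$ form an interval $J$, and $|J|=h(\lambda)-h(\lambda+1)$. Define the row $y$ as follows.
\begin{itemize}
\item To the left of $J$, put $y_v=w$. To the right of $J$, put $y_v=0$.
\item On the last $r-h(\lambda+1)$ columns of $J$, put $y_v=d_v-\lambda$.
\item On the other columns of $J$, put $y_v=d_v-\lambda-1$.
\end{itemize}
The entries of $y$ lie in $[0,w]$ and sum to $r$. The new values $d_v-y_v$ are at least $\lambda+1$ to the left of $J$, and at most $\lambda$ to the right of $J$. Inside $J$ they are first $\lambda+1$ and then $\lambda$. So they are again nonincreasing.

\begin{lemma}
Some integer flow with the remaining margins has $y$ as its next row.
\end{lemma}

\begin{proof}
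Integer flows with these margins exist by Observation~\ref{obs:int}. Choose one whose next row $z$ minimizes $\|z-y\|_1$. If $z\ne y$, there are columns $v$ and $v'$ with $z_v<y_v$ and $z_{v'}>y_{v'}$. Since $y_v>0$, the column $v$ is not to the right of $J$, and so $d_v-z_v\ge\lambda+1$. Since $y_{v'}<w$, the column $v'$ is not to the left of $J$, and so $d_{v'}-z_{v'}\le\lambda$.

Hence some other row has a larger entry in $v$ than in $v'$. Move one unit from $v$ to $v'$ in that row, and one unit from $v'$ to $v$ in $z$. This keeps the margins and the bounds $0$ and $w$, and it lowers $\|z-y\|_1$, a contradiction.
\end{proof}

To implement the rule, we store $d$ as a sequence of intervals on which it is constant. Initially there are $|Q|$ singleton intervals. They are kept in a balanced search tree with subtree counts, subtree sums and lazy additive offsets. Two prefix queries evaluate $h$, so binary search finds $\lambda$ in $O(\log^2\sigma)$ time.

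The set $J$ is a union of stored intervals, say $j$ of them. We write $y$ as at most $j+3$ runs. Then we subtract $w$ from the prefix before $J$ and replace the $j$ intervals by at most two. This takes $O((j+1)\log\sigma)$ time.

At most $|Q|+2|P|$ intervals are ever created, so the numbers $j$ sum to at most $|Q|+2|P|$ over all rows. Hence there are at most $5|P|+|Q|$ runs, and the total time is $O((|P|+|Q|)\log^2\sigma)$. This proves Lemma~\ref{lem:runs}.

\end{document}
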